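\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{lemA}{Lemma A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}
\title[Sinkhorn's algorithm on the line]{Exponential convergence of Sinkhorn's algorithm on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which subgaussian laws on the real line make Sinkhorn's algorithm converge exponentially fast for every subgaussian second marginal and every regularization parameter. The criterion is an explicit condition on the tails, and a version of it is sufficient in any dimension. We also construct two laws satisfying Talagrand's $\T_2$ inequality for which the convergence is not exponential.
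\end{abstract}

\section{Introduction}

Sinkhorn's algorithm goes back to Fortet and Sinkhorn \cite{Fo40,Si64}. It computes Schr\"odinger bridges by fitting two marginals in turn, and it is the standard numerical method for entropic optimal transport \cite{Cu13,Nu21}. For bounded costs it converges exponentially fast \cite{FL89,CGP16,Ca22}; see \cite{CDV24} for rates. The quadratic cost on an unbounded space is less well understood. For subgaussian marginals, Ghosal and Nutz \cite{GN22} proved that the relative entropy error after $n$ steps is $O(1/n)$. Exponential rates have been obtained under further hypotheses: asymptotic log-concavity of the marginals \cite{CDG23}, tails that decay faster than the cost \cite{Ec23}, or a Talagrand inequality combined with uniform semiconcavity of the dual potentials \cite{CCGT24}. All these conditions are only sufficient. They leave open which property of a marginal is responsible for exponential convergence, and whether Talagrand's inequality would be enough by itself.

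This paper answers the first question in dimension one and gives a negative answer to the second.

We start by recalling the algorithm. A probability measure $\mu$ on $\R^d$ is \emph{subgaussian} if $\int e^{c|x|^2}\,\mu(dx)<\infty$ for some $c>0$. Given two such measures $\mu,\nu$ and $\eps>0$, put
$$K(x,y)=e^{-|x-y|^2/(2\eps)}.$$
A \emph{Gibbs measure} is a probability measure of the form $a(x)b(y)K(x,y)\,\mu(dx)\nu(dy)$, where $a,b$ are positive Borel functions. Exactly one Gibbs measure has marginals $\mu$ and $\nu$ \cite[Section 2]{Nu21}. It is the \emph{Schr\"odinger bridge}, and we denote it by $\pi$. The algorithm starts from
$$\pi_0(dx\,dy)=\frac{K(x,y)}{Z(x)}\,\mu(dx)\nu(dy),\qquad Z(x)=\int K(x,y)\,\nu(dy).$$
If $\pi_n$ has marginals $\mu$ and $\nu_n$, one sets
\begin{equation}\label{algo}
\hat\pi_n=\frac{d\nu}{d\nu_n}(y)\,\pi_n,\qquad \pi_{n+1}=\frac{d\mu}{d\mu_n}(x)\,\hat\pi_n,
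\end{equation}
where $\mu_n$ is the first marginal of $\hat\pi_n$. All these measures are Gibbs measures. We say that the algorithm \emph{converges exponentially} if $\|\pi_n-\pi\|\le C\rho^n$ for some $C>0$ and $\rho<1$, where $\|\cdot\|$ is the total variation norm. By Pinsker's inequality, our negative results also exclude exponential convergence in relative entropy.

Two conditions on $\mu$ appear in the main result. For $\lambda>0$ and a Borel set $A$ with $0<\mu(A)\le1/2$, let
$$I_\lambda(A)=\int_{A^c}\exp\left(-\lambda\, d(x,A)\sqrt{\log\tfrac1{\mu(A)}}\right)\mu(dx).$$
We say that $\mu$ has \emph{Gaussian expansion} if
\begin{equation}\label{exp}
\inf_{0<\mu(A)\le 1/2}\frac{I_\lambda(A)}{\mu(A)}>0\qquad\text{for every }\lambda>0.
\end{equation}
On the line, we also consider the same ratios for closed half-lines only:
$$L^+(\lambda)=\inf_z\frac{I_\lambda([z,\infty))}{\mu[z,\infty)},\qquad L^-(\lambda)=\inf_z\frac{I_\lambda((-\infty,z])}{\mu(-\infty,z]}.$$
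Here $z$ runs over the points for which the half-line has mass in $(0,1/2]$, and $\inf\emptyset=\infty$.

\begin{thm}\label{main}
For a subgaussian probability measure $\mu$ on $\R$, the following statements are equivalent.
\begin{enumerate}
\item Sinkhorn's algorithm converges exponentially for every subgaussian probability measure $\nu$ on $\R$ and every $\eps>0$.
\item $L^+(\lambda)>0$ and $L^-(\lambda)>0$ for every $\lambda>0$.
\item The measure $\mu$ has Gaussian expansion.
\end{enumerate}
The implication $(3)\Rightarrow(1)$ holds on $\R^d$ for every $d$.
\end{thm}

Thus a tail of mass $t$ must see a mass of order $t$ outside itself, when distances are measured in units of $1/\sqrt{\log(1/t)}$. The mass may lie farther away if there is exponentially more of it. No density, convexity or connectedness of the support is required. For instance, we show in Section 4 that the bound $\langle\nabla V(x),x\rangle\ge c|x|^2$ at infinity is enough for a density $e^{-V}$, without any assumption on $\nabla^2V$.

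Recall that $\mu$ satisfies Talagrand's inequality $\T_2$ if $W_2^2(\eta,\mu)\le C\,\mathrm H(\eta\mid\mu)$ for some $C$ and all probability measures $\eta$, where $W_2$ is the quadratic Wasserstein distance and $\mathrm H$ is the relative entropy. The logarithmic Sobolev inequality implies both $\T_2$ \cite{OV00} and Gaussian expansion (Section 4.1). In contrast, $\T_2$ does not give exponential convergence, even when it holds for both marginals.

\begin{thm}\label{counter}
Let $0<\eps_1<\eps_2$. There are probability measures $\mu,\nu$ on $\R$, both satisfying $\T_2$, such that Sinkhorn's algorithm converges exponentially for no $\eps\in[\eps_1,\eps_2]$.
\end{thm}

In particular, the semiconcavity hypothesis in \cite{CCGT24} cannot simply be dropped. We do not know a necessary and sufficient condition in dimension $d\ge2$, and we make no attempt to obtain sharp rates.

The proofs rest on the elementary identity
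\begin{equation}\label{cross}
p(x,y')\,p(x',y)=e^{-\langle x-x',\,y-y'\rangle/\eps}\;p(x,y)\,p(x',y'),
\end{equation}
satisfied by the density $p$ of any Gibbs measure with respect to $\mu\otimes\nu$. Since \eqref{cross} does not involve $a$ and $b$, it allows us to estimate the mass crossing a cut without any control of the potentials. A lower bound on this mass makes each step contract a power divergence. On the line, an upper bound keeps the error on a half-line from decreasing quickly.

Section 2 treats measures with Gaussian expansion in any dimension. Section 3 contains the lower bound on the error and the proof of Theorem \ref{main}. Section 4 gives examples and proves Theorem \ref{counter}. A closure property of Gibbs measures is recalled in the appendix.

\section{Marginals with Gaussian expansion}

Every compactly supported measure has Gaussian expansion. Indeed, if $\mu(A)=e^{-u}\le 1/2$ and the support has diameter $R$, then $I_\lambda(A)\ge\frac12e^{-\lambda R\sqrt u}\ge\frac12e^{-\lambda^2R^2/4}\mu(A)$. The condition therefore only restricts the behavior of $\mu$ at infinity. This section proves the following result.

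\begin{thm}\label{suff}
Let $\mu,\nu$ be subgaussian probability measures on $\R^d$. If $\mu$ has Gaussian expansion, then Sinkhorn's algorithm converges exponentially for every $\eps>0$.
\end{thm}

For $\theta\in(0,1]$, write $p=1+\theta$ and
$$D(\alpha\mid\beta)=\int\Big(\frac{d\alpha}{d\beta}\Big)^{p}\,d\beta-1.$$
The conditional law of $x$ given $y$ under $\pi_n$ maps $\nu_n$ to $\mu$ and $\nu$ to $\mu_n$. The conditional law of $y$ given $x$ under $\pi_{n+1}$ maps $\mu$ to $\nu_{n+1}$ and $\mu_n$ to $\nu$. As in the classical argument for relative entropy \cite{Nu21}, Jensen's inequality gives
\begin{equation}\label{dpi}
\begin{aligned}
D(\nu_{n+1}\mid\nu)&\le D(\mu\mid\mu_n)\le D(\nu_n\mid\nu),\\
D(\nu\mid\nu_{n+1})&\le D(\mu_n\mid\mu)\le D(\nu\mid\nu_n).
\end{aligned}
\end{equation}

\begin{lem}\label{start}
If $\theta$ is small enough, then $D(\nu_0\mid\nu)$ and $D(\nu\mid\nu_0)$ are finite. Moreover, there is $\sigma>0$ such that
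\begin{equation}\label{tail}
\nu_n\left(|y|>\sigma\sqrt{\log(1/t)}\right)\le t,\qquad \forall n\ge0,\quad\forall t\in(0,1/2].
\end{equation}
\end{lem}

\begin{proof}
Let $r_0(y)=\frac{d\nu_0}{d\nu}(y)=\int \frac{K(x,y)}{Z(x)}\,\mu(dx)$. Since $e^{-(|x|^2+|y|^2)/\eps}\le K\le1$, there is $c>0$ such that $ce^{-|x|^2/\eps}\le Z(x)\le1$ and $r_0(y)\ge ce^{-|y|^2/\eps}$. Hence $1+D(\nu\mid\nu_0)=\int r_0^{-\theta}\,d\nu$ is finite for small $\theta$. By Jensen's inequality and $K\le 1$,
$$1+D(\nu_0\mid\nu)\le\iint (K/Z)^{p}\,d\mu\, d\nu\le\int Z^{-\theta}\,d\mu,$$
which is also finite for small $\theta$. H\"older's inequality and \eqref{dpi} now give $\nu_n(S)\le C\nu(S)^{\theta/p}$ for all Borel sets $S$, with $C$ independent of $n$. As $\nu$ is subgaussian, \eqref{tail} follows.
\end{proof}

The next lemma is the only place where Gaussian expansion is used.

\begin{lem}\label{conductance}
Suppose that $\mu$ has Gaussian expansion. There is $\kappa\in(0,1]$, depending only on $\mu,\sigma,\eps$, with the following property. If $(X,Y)$ is distributed according to a Gibbs measure $P$, if $X$ has law $\mu$, and if the law of $Y$ obeys the bound in \eqref{tail}, then
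$$P\big(\one_A(X)\ne\one_B(Y)\big)\ge\kappa\,\mu(A)$$
for all Borel sets $A,B$ with $\mu(A)\le1/2$.
\end{lem}

\begin{proof}
Let $a=\mu(A)>0$, and denote the left-hand side by $J$. For $x$ in a Borel set of full measure, the conditional law $P_x$ of $Y$ given $X=x$ is proportional to $b(y)K(x,y)\,\nu(dy)$. We only consider such $x$. Let $U$ be the closed ball of center $0$ and radius $R$, and let $q=P(Y\notin U)$. Define
$$A'=\{x\in A: P_x(U\cap B)\ge\tfrac12\},\qquad A''=\{x\notin A: P_x(U\setminus B)\ge\tfrac12\},$$
and $N=(A'\cup A'')^c$. Markov's inequality gives $\mu(N)\le2(J+q)$. For $x\in A'$ and $x'\in A''$, identity \eqref{cross} yields
$$P_x(U\setminus B)\,P_{x'}(U\cap B)\ge e^{-2R|x-x'|/\eps}P_x(U\cap B)\,P_{x'}(U\setminus B)\ge\tfrac14e^{-2R|x-x'|/\eps}.$$
Therefore $P_{x'}(B)\ge\frac14e^{-2R\,d(x',A')/\eps}$, and
\begin{equation}\label{overlap}
J\ge\frac14\int_{A''}e^{-2R\,d(x,A')/\eps}\,\mu(dx).
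\end{equation}
Let $\lambda=3\sigma/\eps$, let $\delta\in(0,1]$ be a lower bound for the infimum in \eqref{exp}, and put $a_0=\delta/8$.

Suppose first that $a\le a_0$. Take $R=\sigma\sqrt{2\log(1/a)}$, so that $q\le a^2$. We may assume $J\le a/8$. Then $\mu(N)\le a/2$, so $a/2\le\mu(A')\le a$ and $2R/\eps\le\lambda\sqrt{\log(1/\mu(A'))}$. By \eqref{overlap},
$$\frac{\delta a}2\le I_\lambda(A')\le\mu(N)+4J\le6J+\frac{\delta a}4.$$
This gives $J\ge\delta a/24$.

Suppose now that $a>a_0$. Choose $R$, depending only on $\mu,\sigma,a_0$, such that $q\le a_0/8$ and $\mu(U^c)\le a_0/4$. We may assume $J\le a_0/8$, so that $\mu(N)\le a_0/2$. Then $A'$ meets $U$ and $\mu(A''\cap U)\ge1/4$. Inequality \eqref{overlap} gives $J\ge e^{-4R^2/\eps}/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Take $\theta$ and $\sigma$ from Lemma \ref{start}, and let $(X,Y)$ have law $\pi_n$.

We first apply Cheeger's argument, in the form used by Lawler and Sokal \cite{LS88}. Let $F=F(X)$ and $G=G(Y)$ be square integrable, and let $m$ be a median of $F$. Apply Lemma \ref{conductance} to the sets $\{(F-m)_\pm^2>s\}$ and $\{(G-m)_\pm^2>s\}$, integrate over $s>0$, and add the results for the two signs. This gives
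\begin{align*}
\kappa\|F-m\|_2^2&\le\E\big[|F-G|\,(|F-m|+|G-m|)\big]\\
&\le\|F-G\|_2\big(2\|F-m\|_2+\|F-G\|_2\big).
\end{align*}
It follows that
\begin{equation}\label{cheeger}
\E(F-G)^2\ge\frac{\kappa^2}9\,\Var(F).
\end{equation}

Next, for $u,v\ge0$,
\begin{equation}\label{bregman}
v^p-u^p-pu^{p-1}(v-u)\ge\theta\,(v^{p/2}-u^{p/2})^2.
\end{equation}
By homogeneity it suffices to take $u=1$. With $w=v^{p/2}$, the inequality becomes $(2-p)w^2+2(p-1)w\ge pw^{2/p}$, a case of the weighted arithmetic-geometric mean inequality.

Let $g=\frac{d\nu}{d\nu_n}(Y)$ and $f=\E[g\mid X]=\frac{d\mu_n}{d\mu}(X)$. Since $\E[f^{p-1}(g-f)]=0$, inequalities \eqref{bregman} and \eqref{cheeger} give
$$D(\nu\mid\nu_n)-D(\mu_n\mid\mu)\ge\frac{\theta\kappa^2}9\Var(f^{p/2})\ge\frac{\theta\kappa^2}9\,D(\mu_n\mid\mu),$$
where the last step uses $\E f^{p/2}\le1$. Together with \eqref{dpi}, this shows that
$$D(\nu\mid\nu_n)\le(1+\theta\kappa^2/9)^{-n}D(\nu\mid\nu_0).$$

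Finally, \eqref{bregman} with $u=1$ gives $D(\nu\mid\nu_n)\ge\theta\,\E(\sqrt g-1)^2$, and hence $\|\nu-\nu_n\|\le2\sqrt{D(\nu\mid\nu_n)/\theta}$. By \eqref{algo},
$$\|\pi_{n+1}-\pi_n\|\le\|\nu-\nu_n\|+\|\mu-\mu_n\|\le2\|\nu-\nu_n\|.$$
So $\pi_n$ converges exponentially to a coupling of $\mu$ and $\nu$. By Lemma A in the appendix, the limit is $\pi$.
\end{proof}

\section{Proof of Theorem \ref{main}}

In this section $d=1$. By \eqref{cross}, the conditional laws of a Gibbs measure have monotone likelihood ratios. Consequently, conditional expectation given one coordinate maps monotone functions of the other coordinate to monotone functions of the same type \cite{Ka68}. Monotonicity is always understood on a set of full measure. We first show that a bottleneck of the bridge slows the algorithm down, provided that the initial error is monotone.

\begin{prop}\label{slow}
Suppose that $d\nu_0/d\nu$ is strictly decreasing and that $\|\pi_n-\pi\|\le C\rho^n$ for all $n$. Let $S,S'$ be half-lines, unbounded above, with $\mu(S)=\nu(S')=t\in(0,1)$, and put $J=\pi(S\times S'^c)$. Then
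$$\rho\ge\left(1-\frac{J}{t(1-t)}\right)^2.$$
\end{prop}

\begin{proof}
We may assume $\rho<1$. For a Gibbs measure $P$, let
\begin{align*}
c(P)&=\Cov_P(\one_S(X),\one_{S'}(Y))\\
&=P(S\times S')P(S^c\times S'^c)-P(S\times S'^c)P(S^c\times S').
\end{align*}
By \eqref{cross}, $c(P)>0$. If $h$ is non-decreasing and integrable, then
\begin{equation}\label{onestep}
\Cov_P(\one_S(X),h(Y))\ge\frac{c(P)}{\Var_P(\one_{S'}(Y))}\,\Cov_P(\one_{S'}(Y),h(Y)).
\end{equation}
To see this, note that $\phi(y)=P(X\in S\mid Y=y)$ is non-decreasing. By Chebyshev's association inequality, applied on $S'$ and on $S'^c$, the covariance of $\phi(Y)$ and $h(Y)$ does not increase when $\phi(Y)$ is replaced by its conditional expectation given $\one_{S'}(Y)$. The resulting covariance is the right-hand side of \eqref{onestep}. The same inequality holds with the two coordinates exchanged.

We have
$$\frac{d\mu_n}{d\mu}=\E_{\pi_n}\Big[\frac{d\nu}{d\nu_n}(Y)\,\Big|\,X\Big],\qquad\frac{d\nu_{n+1}}{d\nu}=\E_{\hat\pi_n}\Big[\frac{d\mu}{d\mu_n}(X)\,\Big|\,Y\Big].$$
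By induction, $d\nu/d\nu_n$ and $d\mu_n/d\mu$ are non-decreasing for all $n$. Put $e_n=t-\nu_n(S')$ and $e_n'=\mu_n(S)-t$. Strict monotonicity gives $e_0>0$. Apply \eqref{onestep} to $\pi_n$ and $h=d\nu/d\nu_n$, and its exchanged version to $\hat\pi_n$ and $h=-d\mu/d\mu_n$. We obtain
$$e_n'\ge\frac{c(\pi_n)}{\Var_{\nu_n}(\one_{S'})}\,e_n,\qquad e_{n+1}\ge\frac{c(\hat\pi_n)}{\Var_{\mu_n}(\one_S)}\,e_n'.$$
Both factors are positive. Since $\pi_n$ and $\hat\pi_n$ tend to $\pi$ in total variation, both factors tend to $c(\pi)/(t(1-t))=1-J/(t(1-t))$. It remains to observe that $e_n\le\|\pi_n-\pi\|$.
\end{proof}

The hypothesis on the initial error is easy to arrange. For $s\ge0$, let
$$m_\mu(s)=\frac{\int xe^{sx}\,\mu(dx)}{\int e^{sx}\,\mu(dx)}.$$
This is the derivative of the logarithm of the Laplace transform of $\mu$, a convex function of at most quadratic growth. So there is $C_\mu>0$ such that $m_\mu(s)\le C_\mu(1+s)$ for all $s\ge0$.

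\begin{lem}\label{monotone}
Suppose that $\nu$ is supported in $[y_0,\infty)$, with $y_0>0$, and that $m_\mu(y/\eps)<y$ for all $y\ge y_0$. Then $d\nu_0/d\nu$ is strictly decreasing.
\end{lem}

\begin{proof}
The density equals $r_0(y)=e^{-y^2/(2\eps)}\int e^{xy/\eps}\alpha(x)\,\mu(dx)$, where
$$\frac1{\alpha(x)}=\int e^{(xv-v^2/2)/\eps}\,\nu(dv).$$
The function $\alpha$ is non-increasing and is bounded by $Ce^{C|x|}$. Thus $r_0$ is smooth, and Chebyshev's association inequality gives $\eps(\log r_0)'(y)\le-y+m_\mu(y/\eps)<0$ for $y\ge y_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(3)\Rightarrow(1)$, in any dimension, is Theorem \ref{suff}.

\smallskip
$(2)\Rightarrow(3)$. Fix $\lambda>0$ and choose $R$ with $\mu[-R,R]\ge7/8$. Below, $c$ denotes positive constants depending only on $\mu$ and $\lambda$. Let $a=\mu(A)\in(0,1/2]$, $u=\log(1/a)$ and $\beta=\lambda\sqrt u$. By symmetry we may assume that $\mu(A\cap[0,\infty))\ge a/2$. Put $z=\inf(A\cap[0,\infty))$ and $t=\mu[z,\infty)\ge a/2$. Since $d(x,A)\le|x-z|$ and $\mu([-R,R]\setminus A)\ge3/8$,
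\begin{equation}\label{bulk}
I_\lambda(A)\ge\tfrac38\,e^{-\beta(z+R)}.
\end{equation}
If $t>1/2$, then $z\le R$, and \eqref{bulk} gives $I_\lambda(A)\ge\frac38e^{-\lambda^2R^2}a$.

Suppose that $t\le1/2$, and let $I=\int_{(-\infty,z)}e^{-\beta(z-x)}\,\mu(dx)$. The points of $A$ to the left of $z$ are negative, so $I\le I_\lambda(A)+ae^{-\beta z}$. Since $ae^{\beta R}\le e^{\lambda^2R^2/4}$, inequality \eqref{bulk} shows that $I_\lambda(A)\ge cI$. It remains to prove that $I\ge ca$.

Let $v=\log(1/t)$, $\delta=\min(1,L^+(2\lambda))$ and $q=\frac12\sqrt{u/v}$, so that $\beta=2q\lambda\sqrt v$. If $q\le1$, then $I\ge\delta t\ge\delta a/2$. If $q>1$, Jensen's inequality gives $I\ge(\delta t)^q$. In this case $qv=\frac12\sqrt{uv}\le u/4$. Also $q\le\sqrt u$, because $v\ge\log 2$, and so $q\log(1/\delta)\le\frac12u+\frac12\log^2(1/\delta)$. Hence $I\ge ce^{-u}=ca$.

\smallskip
$(1)\Rightarrow(2)$. Suppose that (2) fails. After a reflection, $L^+(\lambda)=0$ for some $\lambda$. Choose $z_k$ such that
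$$t_k=\mu[z_k,\infty)\in(0,1/2],\qquad I_k=I_\lambda([z_k,\infty))=o(t_k).$$
Then $t_k\to0$. Indeed, suppose that $t_k\ge t_0>0$ along a subsequence, and choose $R$ such that $\mu(|x|>R)<\min(t_0,1/4)$. Along this subsequence $z_k\le R$ and $\mu[-R,z_k)\ge1/4$, so $I_k$ is bounded below, a contradiction. We may therefore assume that the numbers $u_k=\log(1/t_k)$ satisfy $u_{k+1}\ge4u_k$.

Take $\eps=2C_\mu$ and $y_0=2C_\mu+1$. If $X$ has law $\mu$, let $\nu$ be the law of
$$y_0+\eps\lambda\sum_{k\ge1}\sqrt{u_k}\,\one_{\{X\ge z_k\}}.$$
This measure is carried by $y_0$ and the points $y_k=y_{k-1}+\eps\lambda\sqrt{u_k}$, $k\ge1$. We have $\nu[y_k,\infty)=e^{-u_k}$ and $y_k-y_0\le2\eps\lambda\sqrt{u_k}$, so $\nu$ is subgaussian. Moreover, Lemma \ref{monotone} applies.

Let $S=[z_k,\infty)$ and $S'=[y_k,\infty)$. Since $\mu(S)=\nu(S')$, the sets $S\times S'^c$ and $S^c\times S'$ have the same mass $J_k$ under $\pi$. By \eqref{cross},
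$$J_k^2=\int_{S\times S'}\int_{S^c\times S'^c}e^{-(x-x')(y-y')/\eps}\,\pi(dx'dy')\,\pi(dx\,dy).$$
In this integral $x-x'\ge z_k-x'$ and $y-y'\ge\eps\lambda\sqrt{u_k}$ almost everywhere. Hence $J_k^2\le t_kI_k=o(t_k^2)$. By Proposition \ref{slow}, the convergence is not exponential.
\end{proof}

\section{Examples}

We first relate Gaussian expansion to the logarithmic Sobolev inequality. We then give a criterion on the density, and we end with two counterexamples.

\subsection{Connection with the logarithmic Sobolev inequality}
Suppose that
$$\mathrm{Ent}_\mu(f^2)\le C\int|\nabla f|^2\,d\mu$$
for all Lipschitz functions $f$ on $\R^d$, where $|\nabla f|$ is the local slope. Then $\mu$ is subgaussian by Herbst's argument, and it has Gaussian expansion.

To check this, let $a=\mu(A)=e^{-u}\le1/2$ and $h=1/\sqrt u$. Put $A_h=\{d(\cdot,A)\le h\}$ and $b=\mu(A_h\setminus A)$, so that $I_\lambda(A)\ge e^{-\lambda}b$. Suppose that $b\le a/2$, and take $f=\min\big(1,(2-2d(\cdot,A)/h)_+\big)$. Jensen's inequality gives
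$$\mathrm{Ent}_\mu(f^2)\ge a\log\frac1{\mu(A_h)}\ge\frac{au}3,$$
whereas $\int|\nabla f|^2\,d\mu\le4ub$. In all cases, therefore, $b\ge a\min(1/2,1/(12C))$.

\subsection{A criterion on the density}

\begin{prop}\label{density}
Suppose that, outside a ball of $\R^d$, the probability measure $\mu$ has a density $e^{-V}$, where $V$ is of class $\mathcal C^1$ and $\langle\nabla V(x),x\rangle\ge c|x|^2$ for some $c>0$. Then $\mu$ is subgaussian and has Gaussian expansion.
\end{prop}

\begin{proof}
Integrating along rays shows that $\mu$ is subgaussian. Choose $R\ge\max(4,\sqrt{8d/c})$ such that the hypothesis holds on $\{|x|\ge R/2\}$ and $\mu(|x|\le R)\ge7/8$. Let $\mu(A)=e^{-u}\le1/2$ and $r=\inf\{|x|:x\in A\}$. If $r\le R+\sqrt u/(2\lambda)$, then
$$I_\lambda(A)\ge\tfrac38e^{-\lambda(r+R)\sqrt u}\ge\tfrac38e^{-2\lambda^2R^2}\mu(A).$$
Otherwise, let $h=1/\sqrt u\le2$ and $\Psi(x)=x-hx/|x|$. This map is injective on $\{|x|>R\}$. On that set $V(x)-V(\Psi(x))\ge ch|x|/2$, and the Jacobian of $\Psi$ is
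$$(1-h/|x|)^{d-1}\ge e^{-2dh/|x|}\ge e^{-ch|x|/4}.$$
It follows that $\mu(\Psi(A))\ge e^{chr/4}\mu(A)\ge e^{c/(8\lambda)}\mu(A)$. Since $\Psi(A)$ lies within distance $h$ of $A$, we get $I_\lambda(A)\ge e^{-\lambda}(e^{c/(8\lambda)}-1)\mu(A)$.
\end{proof}

On the line, Cattiaux and Guillin \cite{CG06} used a growth condition of this type in their study of $\T_2$. Their potential $V(x)=|x|^3+|x|^\gamma+3x^2\sin^2x$, with $2<\gamma<5/2$, defines a measure which fails the logarithmic Sobolev inequality. It satisfies $xV'(x)\ge\gamma|x|^\gamma$, so Proposition \ref{density} applies to it.

\subsection{Counterexamples}

\subsubsection{Lattice laws}
Let $\mu$ give each $j\in\mathbb Z$ a mass proportional to $e^{-|j|^\gamma}$. For large $j$ the tail $t=\mu[j,\infty)$ is of order $e^{-j^\gamma}$. If $\gamma>2$, the atom at $j-1$ alone gives
$$I_\lambda([j,\infty))/t\ge\exp\big((\gamma+o(1))j^{\gamma-1}-(\lambda+o(1))j^{\gamma/2}\big)\to\infty,$$
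and condition (2) of Theorem \ref{main} holds. If $\gamma=2$, then $I_4([j,\infty))/t\le C\sum_{i\ge1}e^{-ij}\to0$. So the discrete Gaussian law has a subgaussian partner for which the convergence is not exponential.

\subsubsection{Two marginals satisfying $\T_2$}
Let $\xi(du)=\frac12e^{-|u|}\,du$. We use the following consequence of Gozlan's characterization of transport-entropy inequalities on the line \cite{Go12}: if $T:\R\to\R$ is non-decreasing and Lipschitz, and if $|T(u)-T(v)|\le C\sqrt{1+|u-v|}$ for all $u,v$, then the image of $\xi$ under $T$ satisfies $\T_2$. Maps with flat pieces are used in \cite{Go12} to separate $\T_2$ from the logarithmic Sobolev inequality. The map below also has flat pieces. Their lengths are chosen so as to create bottlenecks in the bridge.

\begin{proof}[Proof of Theorem \ref{counter}]\ \\
\emph{The measure.} Let $(\kappa_k,\delta_k)_{k\ge1}$ enumerate the pairs $(2+i/m,\,1/m)$, with integers $m\ge4$ and $0\le i\le m^2$, in order of increasing $m$. Then $\delta_k\to0$, and for every $\kappa\ge4$ there are infinitely many $k$ such that
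\begin{equation}\label{window}
\delta_k\le\kappa-\kappa_k\le2\delta_k.
\end{equation}
Put $F_1=0$ and $M_0=0$. Recursively, choose $Z_k$ such that
$$Z_k\ge k(1+F_k)/\delta_k^2\qquad\text{and}\qquad Z_k^2\ge2M_{k-1},$$
and set $M_k=\kappa_kZ_k^2$ and $F_{k+1}=F_k+Z_k-1$. Let $T$ be the continuous function given by
$$T(u)=F_k+Z_k-\sqrt{M_k-u},\qquad M_k-Z_k^2\le u\le M_k-1,$$
and constant on each interval of the complement. It is non-decreasing, it is $\frac12$-Lipschitz, and it vanishes on $(-\infty,0]$.

If $[u,v]$ meets at most one of the intervals on which $T$ increases, then $T(v)-T(u)\le\sqrt{v-u}$. If it meets at least two, the last being the $k$-th, then $v-u\ge Z_k^2/2$ and $T(v)-T(u)\le2Z_k$. In both cases $T(v)-T(u)\le3\sqrt{v-u}$. Hence the image $\bar\mu$ of $\xi$ under $T$ is subgaussian and satisfies $\T_2$. Note that $\bar\mu(\{0\})\ge1/2$. For $1<s<Z_k$, put $x(s)=F_k+Z_k-s$. Then
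\begin{equation}\label{profile}
t(s):=\bar\mu(x(s),\infty)=\tfrac12e^{s^2-M_k},
\end{equation}
and $\bar\mu$ has density $2s\,t(s)$ at $x(s)$.

\smallskip
\noindent\emph{The bottlenecks.} Fix $\kappa\ge4$, and let $\bar\pi$ be the bridge from $\bar\mu$ to itself for $\eps=1/\kappa$. We claim that
\begin{equation}\label{claim}
\liminf_{z\to\infty}\frac{\bar\pi\big((z,\infty)\times(-\infty,z]\big)}{\bar\mu(z,\infty)}=0.
\end{equation}
By uniqueness $\bar\pi$ is symmetric, so it has density $w(x)w(y)K(x,y)$ with respect to $\bar\mu\otimes\bar\mu$, where
\begin{equation}\label{marginal}
\frac1{w(x)}=\int w(y)K(x,y)\,\bar\mu(dy)\qquad\bar\mu\text{-a.e.}
\end{equation}
We have $K(x,y)\ge K(x,z)K(z,y)$ if $x,y$ lie on the same side of $z$, and the reverse inequality if they lie on opposite sides. So, for $H=(z,\infty)$ and for $H=(-\infty,z]$,
\begin{equation}\label{square}
\Big(\int_Hw(y)K(z,y)\,\bar\mu(dy)\Big)^2\le\bar\pi(H\times H)\le\bar\mu(H).
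\end{equation}

Let $k\to\infty$ through the indices satisfying \eqref{window}, and write $F,Z,\delta$ for $F_k,Z_k,\delta_k$. The function
$$\Phi(x)=\int_{(-\infty,F]}w(y)K(x,y)\,\bar\mu(dy),\qquad x\ge F,$$
is continuous. The atom at $0$ and \eqref{square} give
$$\tfrac12w(0)K(x,0)\le\Phi(x)\le K(x,F)\Phi(F)\le K(x,F).$$
By the choice of $Z$, the quantities $FZ$, $Z$ and $|\log\delta|$ are all $o(\delta Z^2)$. Thus, uniformly in $1<s<Z$,
$$G(s):=\log\frac{\Phi(x(s))^2}{\delta\,t(s)}=\kappa_kZ^2-s^2-\kappa(Z-s)^2+o(\delta Z^2).$$
Using \eqref{window}, $\kappa\ge4$ and $\delta\le1/4$, we find
$$G(2)\le-\delta Z^2+o(\delta Z^2),\qquad G(\delta Z)\ge4\delta Z^2+o(\delta Z^2).$$
For large $k$ there is therefore $s_0\in(2,\delta Z)$ such that $z=x(s_0)$ and $t=t(s_0)$ satisfy $\Phi(z)=\sqrt{\delta t}$.

Put $\ell=z-F\ge3Z/4$, and let $y=z-h$ with $0\le h<\ell$. For $y'\le F$ we have $K(y,y')\ge K(z,y')e^{\kappa h(2\ell-h)/2}$. Hence $\Phi(y)\ge\Phi(z)e^{\kappa h(2\ell-h)/2}$. Since $w\le1/\Phi$ by \eqref{marginal},
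$$w(y)K(z,y)\le e^{-\kappa h\ell}/\Phi(z).$$
By \eqref{profile}, the density of $\bar\mu$ at $y$ is $2(s_0+h)\,t\,e^{2s_0h+h^2}$, and $2s_0+h\le2\ell$. For large $k$ it follows that
\begin{align*}
\int_{(F,z]}w(y)K(z,y)\,\bar\mu(dy)&\le\frac t{\Phi(z)}\int_0^\infty2(s_0+h)e^{-2h\ell}\,dh\\
&=\frac t{\Phi(z)}\Big(\frac{s_0}\ell+\frac1{2\ell^2}\Big)\le2\sqrt{\delta t}.
\end{align*}
The same integral over $(-\infty,z]$ is thus at most $3\sqrt{\delta t}$. By \eqref{square}, the integral over $(z,\infty)$ is at most $\sqrt t$. Since $K(x,y)\le K(x,z)K(z,y)$ for $y\le z<x$,
$$\bar\pi\big((z,\infty)\times(-\infty,z]\big)\le3\sqrt\delta\;t.$$
As $\delta\to0$ and $z\to\infty$, this proves \eqref{claim}.

\smallskip
\noindent\emph{The marginals.} Let $X$ have law $\bar\mu$. For $\tau>0$, let $\mu$ be the law of $\tau X$ and let $\nu$ be the law of $1+4\eps_2X/\tau$. Both satisfy $\T_2$, and $\nu$ is supported in $[1,\infty)$. For $\eps\ge\eps_1$ and $y\ge1$,
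$$m_\mu(y/\eps)=\tau\,m_{\bar\mu}(\tau y/\eps)\le\tau C_{\bar\mu}(1+\tau y/\eps_1),$$
which is less than $y$ once $\tau$ is small enough. Fix such a $\tau$. Then Lemma \ref{monotone} applies for every $\eps\ge\eps_1$.

Up to factors depending on one variable, $K(x,y)$ equals $e^{xy/\eps}$. So for $\eps\le\eps_2$, the bridge from $\mu$ to $\nu$ is the image, under the two increasing affine maps above, of the bridge $\bar\pi$ with parameter $\kappa=4\eps_2/\eps\ge4$. By \eqref{claim} and Proposition \ref{slow}, the convergence is not exponential for any $\eps\in[\eps_1,\eps_2]$.
\end{proof}

\section*{Appendix}

The following standard fact identifies the limit in the proof of Theorem \ref{suff}; see also \cite{Nu21}.

\begin{lemA}
If a sequence of Gibbs measures converges in total variation to a coupling $P$ of $\mu$ and $\nu$, then $P=\pi$.
\end{lemA}

\begin{proof}
Along a subsequence, the densities with respect to $\mu\otimes\nu$ converge almost everywhere. Write the limit as $qK$. Then $q(x,y)q(x',y')=q(x,y')q(x',y)$ for almost every $(x,y,x',y')$. By Fubini's theorem, we can fix $(x',y')$ such that $0<q(x',y')<\infty$, the functions $q(\cdot,y')$ and $q(x',\cdot)$ are finite almost everywhere, and this identity holds for almost every $(x,y)$. Hence $q(x,y)=a(x)b(y)$ with $a,b\ge0$. Since $P$ has marginals $\mu$ and $\nu$, the functions $a$ and $b$ are positive almost everywhere. So $P$ is a Gibbs measure, and $P=\pi$ by uniqueness.
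\end{proof}

\end{document}
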